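\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{res}
\newenvironment{result}[1]{\stepcounter{res}\begin{tcolorbox}[colback=gray!10,colframe=gray!60,boxrule=0.6pt]\textbf{Result \theres\ (#1)}\par\smallskip}{\end{tcolorbox}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\tT}{\tilde\Theta}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ent}{\mathsf H}

\title{Tight Streaming Bounds for Directed Densest Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the memory needed to find a $(1-\eps)$-approximate directed densest subgraph (DDS) of a simple $n$-vertex graph in one pass, for every $\eps$ below an absolute constant.
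\begin{itemize}
\item In insertion-only streams the answer is $\tT(\min\{n/\eps^{3/2},\,n^{3/2}/\eps^{1/2},\,n^2\})$. Mitrovi\'c and Pan (2026) gave an $\tO(n/\eps^3)$ algorithm and left open whether the undirected bound $\tO(n/\eps^2)$ can be matched. We also prove that the undirected bound is tight, so the directed problem has the strictly better dependence on $\eps$.
\item In streams with deletions the answer is $\tT(\min\{n^{3/2}/\eps^{1/2},\,n^2\})$. In particular, there is no single-pass semi-streaming approximation scheme in this model.
\item When degrees can be read before sampling, $\tO(n/\eps)$ edges suffice. This gives $\tO(n/\eps)$ bounds for two passes, for constant-round MPC, and for incidence-list queries.
\end{itemize}
The algorithms rest on a stability property of the directed objective: few vertices of a near-optimal solution can be close to the degree threshold that decides membership. We use it to give near-optimal solutions short descriptions at every accuracy, and then bound the sampling error by chaining.
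\end{abstract}

\tableofcontents

\section{Introduction}
The density of a pair of vertex sets $(S,T)$ in a directed graph is the number of arcs from $S$ to $T$ divided by $\sqrt{|S||T|}$. A pair of maximum density is a \emph{directed densest subgraph} (DDS). The notion is due to Kannan and Vinay~\cite{KV99}, and Charikar~\cite{Cha00} showed how to compute a DDS in polynomial time. We study how much of the graph must be stored in order to find a $(1-\eps)$-approximate DDS.

\paragraph{Peeling-based approaches.}
Bahmani, Kumar, and Vassilvitskii~\cite{BKV12} obtained a $(1/2-\eps)$-approximation in logarithmically many passes by repeatedly removing low-degree vertices. Later peeling algorithms use one pass, but they either need a randomly ordered stream~\cite{MP24} or lose a logarithmic factor in the approximation~\cite{MPQR25}.

\paragraph{Sampling-based approaches.}
For undirected graphs, a uniform sample of $\tO(n/\eps^2)$ edges preserves a $(1-\eps)$-approximate densest subgraph, and it can be drawn in one pass even with deletions~\cite{EHW16,MTVV15}. For directed graphs, Esfandiari, Hajiaghayi, and Woodruff~\cite{EHW16} obtained $\tO(n^{3/2}/\eps^2)$ in the same way. Recently, Mitrovi\'c and Pan~\cite{MP26} combined sampling with one peeling step. They obtained $\tO(n/\eps^2)$ memory in two passes and $\tO(n/\eps^3)$ memory in one insertion-only pass, and they posed the remaining gap to the undirected bound as an open problem.

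\subsection{Our results}
The factor $1/\eps^2$ is the usual price of estimating all densities by sampling. We show that finding a DDS costs less. Throughout, graphs are unweighted and have no parallel arcs, and $\eps_0>0$ is a small absolute constant.

\begin{result}{Sparsification, informal version of Lemma~\ref{lem:size} and Theorem~\ref{thm:sparsify}}
Sampling edges independently, with probabilities computed from the degree sequence, gives a weighted graph with $\tO(n/\eps)$ edges whose DDS is a $(1-\eps)$-approximate DDS of the input with high probability.
\end{result}

\subsubsection*{Applications and matching lower bounds}
\begin{result}{Single pass, Theorems~\ref{thm:single}, \ref{thm:dynamic} and~\ref{thm:lower}}
For every $0<\eps\le\eps_0$, the single-pass space complexity of finding a $(1-\eps)$-approximate DDS is
\begin{align*}
&\tT\big(\min\{n/\eps^{3/2},\ n^{3/2}/\eps^{1/2},\ n^2\}\big)&&\text{in insertion-only streams,}\\
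&\tT\big(\min\{n^{3/2}/\eps^{1/2},\ n^2\}\big)&&\text{in dynamic streams.}
\end{align*}
\end{result}
The algorithms run in polynomial time and need no guesses of the optimal density or of the ratio $|S|/|T|$. Deletions increase the complexity for $\eps\gg n^{-1/2}$ and do not affect it for $\eps\le n^{-1/2}$.

\begin{result}{Two passes, MPC and queries, Theorems~\ref{thm:two} and~\ref{thm:other}}
A $(1-\eps)$-approximate DDS can be found with $\tO(n/\eps)$ memory in two passes over a dynamic stream, with $\tO(n/\eps)$ memory per machine in $O(1)$ MPC rounds, or with $\tO(n/\eps)$ incidence-list queries.
\end{result}

\begin{result}{Undirected graphs, Theorem~\ref{thm:undirected}}
For $0<\eps\le\eps_0$, finding a $(1-\eps)$-approximate undirected densest subgraph in one insertion-only pass requires $\Omega(\min\{n/\eps^2,n^2\})$ bits.
\end{result}
For example, at $\eps=n^{-1/2}$ the undirected problem needs $\Omega(n^2)$ bits, while the directed problem needs $\tT(n^{7/4})$.

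\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Setting & Previous upper bound & This paper\\
\hline
One pass, insertion-only & $\tO(n/\eps^3)$ \cite{MP26} & $\tT(\min\{n/\eps^{3/2},n^{3/2}/\eps^{1/2}\})$\\
One pass, dynamic & $\tO(n^{3/2}/\eps^2)$ \cite{EHW16} & $\tT(n^{3/2}/\eps^{1/2})$\\
Two passes & $\tO(n/\eps^2)$ \cite{MP26} & $\tO(n/\eps)$\\
Sample size for MPC and queries & $\tO(n/\eps^2)$ \cite{MP26} & $\tO(n/\eps)$\\
\hline
\end{tabular}
\caption{Finding a $(1-\eps)$-approximate DDS, for $1/n\le\eps\le\eps_0$.}
\end{table}

\subsection{Related work}
\paragraph{Sparsification.}
The closest work is~\cite{MP26}. We take three ideas from it: few vertices can have large degree, low-degree vertices can be set aside when the solution is unbalanced, and a one-pass algorithm can treat the first edges at a vertex differently from later ones. Our sampling probabilities resemble those used for entrywise sparsification of matrices~\cite{AKL13,BKKS21}. A spectral error bound alone would give only the $1/\eps^2$ rate. The $1/\eps^2$ barrier has also been broken for streaming minimum cut~\cite{DGL25,LNShW26}, using the fact that near-minimum cuts are polynomially many. A graph can have exponentially many optimal DDS pairs, so we need a different argument.

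\paragraph{Techniques.}
Describing a vertex set by a small random sample goes back to Sapozhenko's containers~\cite{Sap87} and to exhaustive sampling for dense problems~\cite{AKK99}. That a margin condition can improve sampling rates is well known in classification~\cite{MT99}.

\paragraph{Lower bounds.}
For undirected densest subgraph, $\Omega(n)$~\cite{BKV12} and $\Omega(n\log n)$~\cite{LNSiW26} bits were known to be necessary. Our communication game fixes one side of a random bipartite graph and asks for the signs of the resulting imbalances on the other side. This idea underlies the lower bounds of Andoni et al.\ for cut sketches~\cite{ACK16} and of Liu, Nguyen, Singer, and Woodruff for Max-Cut~\cite{LNSiW26}. Our use of deletions follows Konrad's lower bound for finding a large star~\cite{Kon21}.

\subsection{An outline of our approach}
Section~\ref{sec:sparsify} proves the sparsification theorem. Sections~\ref{sec:stream} and~\ref{sec:other} implement it, and Section~\ref{sec:lower} proves the lower bounds.

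\subsubsection{Margins}
In an optimal pair $(S,T)$, a vertex belongs to $S$ essentially when its degree into $T$ exceeds half the average over $S$. If $x|S|$ vertices sat exactly at this threshold, moving all of them in or out would raise the density by a factor $1+\Omega(x^2)$. So only an $O(\sqrt\eps)$ fraction lie within relative distance $\sqrt\eps$ of the threshold. This suggests that relative noise $\sqrt\eps$ in the degrees, which corresponds to about $1/\eps$ samples per vertex, loses only $O(\eps)$. The undirected objective has no such second-order term.

\subsubsection{Fingerprints and chaining}
The difficulty is to control all near-optimal pairs at once. Suppose we know such a pair up to an $\eta$ fraction of its vertices. We show that a small subset of the misplaced vertices, called a fingerprint, determines the pair up to an $\eta/2$ fraction. The description length of this step grows like $1/\eta$, while the number of edges it changes shrinks like $\eta$. Every step therefore contributes the same small sampling error. We stop at $\eta\approx\sqrt\eps$ and bound the remainder directly.

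\subsubsection{The cost of a single pass}
A one-pass algorithm must sample an edge before it knows the final degrees of the endpoints. It therefore undersamples the early edges of a vertex that later becomes heavy. The resulting noise can concentrate on the $\sqrt\eps$ fraction of vertices near the threshold, which costs another factor $\eps^{-1/2}$. Our hard instance realizes this situation.

\subsection{Open problems}
We do not determine the polylogarithmic factors, and we do not know whether $\tO(n/\eps)$ is optimal for two passes. Our lower bounds concern finding a subgraph, and estimating the optimal density may be easier.

\section{Preliminaries}
\subsection{Definitions}
\paragraph{Bipartite representation.}
As in~\cite{MP26}, we view a directed graph on $n$ vertices as a simple bipartite graph $G=(L,R,E)$. Here $L$ and $R$ are copies of the vertex set, and an arc $u\to v$ becomes the edge $(u,v)\in L\times R$. We call the vertices of $L$ \emph{rows} and those of $R$ \emph{columns}. We assume that $m=|E|\ge1$ and that $n$ is sufficiently large. The notation $\tO$ hides powers of $\log n$.

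\paragraph{Notation.}
For $S\subseteq L$ and $T\subseteq R$, let $E(S,T)$ be the set of edges between them and $e(S,T)$ its size. In a weighted graph $H$, let $e_H(S,T)$ be the total weight of these edges. We write $d(u)$ for the degree of $u$ and $d(u,T)$ for its number of neighbors in $T$. Let $\rho$ be the maximum density of $G$. Then $m/n\le\rho\le n$, and
\begin{equation}\label{eq:basic}
e(S,T)\le\rho\sqrt{|S||T|}\qquad\text{for all }S\subseteq L,\ T\subseteq R.
\end{equation}
For nonempty $S$ and $T$ with sizes $s=|S|$ and $t=|T|$, put
\[
P=\rho\sqrt{st},\qquad a=P/s,\qquad b=P/t,\qquad \mu=P/\rho^2.
\]
These depend only on $s$ and $t$, and they satisfy $ab=\rho^2$ and $t/a=s/b=\mu$. The \emph{slack} of $(S,T)$ is the number $\gamma\in[0,1]$ with $e(S,T)=(1-\gamma)P$. Since $G$ is simple, $e(S,T)\le st=\mu P$, so $\mu\ge1-\gamma$.

\paragraph{Models.}
An insertion-only stream lists the edges in an arbitrary order that is fixed in advance. A dynamic stream may also delete edges that are present, and its input is the final graph. In massively parallel computation (MPC), the edges are spread over machines that communicate in synchronous rounds, each sending and receiving no more than its memory per round. An incidence-list query returns the degree or the $i$th neighbor of a row or column.

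\subsection{Standard lemmas}
\begin{lemma}[Bernstein's inequality]\label{lem:bern}
Let $Y$ be a sum of at most $N$ independent centered random variables, each with absolute value at most $w$ and variance at most $w$. For every $q>0$,
\[
\Pr\big[|Y|>2\sqrt{Nwq}+wq\big]\le2\exp(-q).
\]
\end{lemma}

\begin{lemma}[{\cite[Corollary 3.12 and Remark 3.13]{BvH16}}]\label{lem:bvh}
Let $X$ be an $n\times n$ matrix with independent centered entries of absolute value at most $w$. Suppose the variances in every row and every column sum to at most $\sigma^2$. Then the spectral norm satisfies $\|X\|=O(\sigma+w\sqrt{\ln n})$ with probability at least $1-n^{-5}$.
\end{lemma}
The cited result is stated for symmetric matrices, and we apply it to the symmetric dilation of $X$.

\begin{lemma}[Sampling with deletions]\label{lem:l0}
Let $n\le M\le n^3$. There is a one-pass dynamic sketch of $\tO(M)$ bits that, given $p\le\min\{1,M/m\}$ after the stream, returns each edge independently with probability $p$, up to total variation distance $n^{-5}$.
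\end{lemma}
\begin{proof}
An $\ell_0$-sampler~\cite{JST11} uses polylogarithmic space and returns a uniform edge up to total variation distance $n^{-10}$. Maintain $m$ and $O(M\log n)$ independent samplers. Draw $B$ from the binomial distribution with parameters $m$ and $p$, and return the first $B$ distinct sampled edges. Except with probability $n^{-7}$, we have $B\le2M$ and ideal samplers produce at least $\min\{m,2M\}$ distinct edges.
\end{proof}

An exact DDS of a weighted graph $H$ can be found in polynomial time and nearly linear space~\cite{Cha00,Gol84}. For every $s,t\le n$, maximize $e_H(S,T)/(t|S|+s|T|)$ by minimum cuts, and keep the densest pair found.

\section{Sparsification framework}\label{sec:sparsify}
Call a weighted subgraph $H$ of $G$ an \emph{$\eps$-sparsifier} if every pair $(S,T)$ of nonempty sets, with slack $\gamma$, satisfies
\begin{equation}\label{eq:sparsifier}
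|e_H(S,T)-e(S,T)|\le(\eps+\gamma/2)P.
\end{equation}
The term $\gamma/2$ allows large errors on pairs that are far from optimal.

\begin{lemma}\label{lem:approx}
A DDS of an $\eps$-sparsifier is a $(1-4\eps)$-approximate DDS of $G$.
\end{lemma}
\begin{proof}
A DDS of $G$ has density at least $(1-\eps)\rho$ in $H$. A pair of slack $\gamma$ has density at most $(1-\gamma/2+\eps)\rho$ in $H$. So a DDS of $H$ has $\gamma\le4\eps$.
\end{proof}

\subsection{Degree-weighted sampling}
\emph{Sampling with weights $W_e\ge1$} means keeping each edge $e$ independently with probability $1/W_e$ and giving it weight $W_e$. Let $\omega_K(\lambda,x)$ be the largest power of two that is at most
\[
\max\left\{1,\ \frac1K\min\Big\{\lambda,\frac{\lambda^2}{x}\Big\}\right\}.
\]
It is nondecreasing in $\lambda$ and nonincreasing in $x$. For an edge $e=(u,v)$, let $D_e=\max\{d(u),d(v)\}$. Given an ordering of the edges, let $r_e\le D_e$ be the same quantity in the graph formed by $e$ and the edges before it.

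We would like to use the weights $\omega_K(\rho,D_e)$, but $\rho$ is unknown. Let $d^L_k$ and $d^R_k$ be the $k$th largest row and column degrees, and define
\[
\lambda(G)=\max_{1\le k\le n}\ \max\{d^L_k,d^R_k\}\sqrt{k/n}.
\]

\begin{lemma}[Sample size]\label{lem:size}
For $\lambda=\lambda(G)$, we have $\lambda\le\rho$ and
\[
\sum_{e\in E}\frac1{\omega_K(\lambda,r_e)}\le\sum_{e\in E}\frac1{\omega_K(\lambda,D_e)}\le\sum_{v\in L\cup R}\frac{d(v)}{\omega_K(\lambda,d(v))}=O(Kn\log n).
\]
\end{lemma}
\begin{proof}
The $k$ columns of largest degree, paired with all rows, have density at least $d^R_k\sqrt{k/n}$. The same holds for rows, so $\lambda\le\rho$. The first two inequalities follow from monotonicity and from charging each edge to an endpoint of larger degree.

The $k$th largest degree on either side is at most $\lambda\sqrt{n/k}$. Hence $\sum_vd(v)\le4\lambda n$ and $\sum_vd(v)^2\le2\lambda^2n(1+\ln n)$. The last bound follows from $1/\omega_K(\lambda,x)\le2K(1/\lambda+x/\lambda^2)$.
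\end{proof}

\subsection{Near-optimal pairs have margins}
Given $(S,T)$, define the \emph{margin} of a row $u$ by
\[
g(u)=\begin{cases}d(u,T)-a/2,&u\in S,\\ a/2-d(u,T),&u\notin S.\end{cases}
\]
Columns are treated symmetrically, with threshold $b/2$. It is folklore that margins are nonnegative in an exact optimum. We need the following second-order version.

\begin{lemma}[Margin]\label{lem:margin}
Let $(S,T)$ have slack $\gamma$. If $U\subseteq S$ or $U\subseteq L\setminus S$, and $|U|=xs$ with $x\le1$, then
\[
\sum_{u\in U}g(u)\ge(x^2/12-\gamma)P.
\]
\end{lemma}
\begin{proof}
If $U\subseteq L\setminus S$, apply~\eqref{eq:basic} to $(S\cup U,T)$. This gives $e(U,T)\le(\sqrt{1+x}-1+\gamma)P$, so
\[
\sum_{u\in U}g(u)=\frac{xP}2-e(U,T)\ge\Big(\tfrac12\big(\sqrt{1+x}-1\big)^2-\gamma\Big)P.
\]
If $U\subseteq S$, apply~\eqref{eq:basic} to $(S\setminus U,T)$. This gives $e(U,T)\ge(1-\gamma-\sqrt{1-x})P$, so
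\[
\sum_{u\in U}g(u)=e(U,T)-\frac{xP}2\ge\Big(\tfrac12\big(1-\sqrt{1-x}\big)^2-\gamma\Big)P.
\]
For $x\le1$, both $\sqrt{1+x}-1$ and $1-\sqrt{1-x}$ are at least $x/(1+\sqrt2)\ge x/\sqrt6$.
\end{proof}

\subsection{Near-optimal pairs have short fingerprints}
A pair $(S',T')$ of possibly empty sets is an \emph{$\eta$-proxy} for $(S,T)$ if
\[
|S\triangle S'|\le\eta s,\qquad|T\triangle T'|\le\eta t,\qquad|E(S,T)\triangle E(S',T')|\le2\eta P.
\]
In particular, $(\emptyset,\emptyset)$ is a $1$-proxy for every pair. A \emph{fingerprint} is a pair of sets $F_L\subseteq L$ and $F_R\subseteq R$. Fingerprints appear only in the analysis.

\begin{lemma}[Refinement]\label{lem:refine}
Fix $G$, sizes $s,t$, and $\eta\in(0,1]$. There is a deterministic rule that maps a pair $(S',T')$ and a fingerprint to a pair $(S'',T'')$, with the following property. Let $(S,T)$ have sizes $s,t$ and slack $\gamma\le\eta^2/400$, and let $(S',T')$ be an $\eta$-proxy for it. Then there is a fingerprint with $|F_L|,|F_R|=O(\mu\ln n/\eta)$ for which:
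\begin{enumerate}
\item $(S'',T'')$ is an $(\eta/2)$-proxy for $(S,T)$;
\item all rows of $S''$ have degree at least $a/4$, and all columns of $T''$ have degree at least $b/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta=\eta/400$ and $p=\min\{1,6\ln n/(\theta^2a)\}$. The rule sets
\[
\hat d(u)=d(u,T')+\frac{d(u,F_R\setminus T')-d(u,F_R\cap T')}p,\qquad S''=\{u\in L:\hat d(u)\ge a/2\}.
\]
It defines $T''$ symmetrically from $S'$ and $F_L$, with $b$ in place of $a$. We analyze $S''$; the same argument applies to $T''$.

\paragraph{Choosing the fingerprint.}
Let $\Delta=T\triangle T'$, and put each element of $\Delta$ in $F_R$ independently with probability $p$. Then $\hat d(u)$ has mean $d(u,T)$. If $p=1$, the estimate is exact. Otherwise, apply Lemma~\ref{lem:bern} with $N=d(u,\Delta)$, $w=1/p$ and $q=3\ln n$, so that $wq=\theta^2a/2$. With probability at least $1-2n^{-2}$,
\begin{equation}\label{eq:estimate}
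|\hat d(u)-d(u,T)|\le\theta\big(a+d(u,\Delta)\big)\qquad\text{for all }u\in L.
\end{equation}
By Markov's inequality, $|F_R|\le2p\eta t=O(\mu\ln n/\eta)$ with probability at least $1/2$. Fix $F_R$ with both properties. Every $u\in S''$ then satisfies $a/2\le(1+\theta)d(u)+\theta a$, which proves the second claim.

\paragraph{Few rows are misplaced.}
Let $U$ be a subset of $S\setminus S''$ or of $S''\setminus S$, with $|U|=xs$ and $x\le1$. For $u\in U$, the margin $g(u)$ is at most the estimation error. By~\eqref{eq:estimate} and~\eqref{eq:basic},
\begin{equation}\label{eq:misplaced}
\sum_{u\in U}g(u)\le\theta\big(xP+e(U,\Delta)\big)\le\theta\big(x+\sqrt{x\eta}\big)P.
\end{equation}
If $x\ge\eta/4$, Lemma~\ref{lem:margin} gives
\[
\frac{x^2}{12}\le\gamma+\theta\big(x+\sqrt{x\eta}\big)\le\frac{16x^2}{400}+\frac{12x^2}{400},
\]
which is false. So $S\setminus S''$ and $S''\setminus S$ each have fewer than $\eta s/4$ elements. (If the latter had more than $s$ elements, we could take $x=1$.)

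\paragraph{Few edges are misplaced.}
Applying~\eqref{eq:misplaced} to $U=S\setminus S''$ gives
\[
e(S\setminus S'',T)=\frac{xP}2+\sum_{u\in U}g(u)\le\frac{\eta P}4.
\]
Similarly, $e(S,T\setminus T'')\le\eta P/4$. Hence $|E(S,T)\setminus E(S'',T'')|\le\eta P/2$. In the other direction, \eqref{eq:basic} gives
\[
|E(S'',T'')\setminus E(S,T)|\le e(S\cup S'',T\cup T'')-e(S,T)\le(\eta/4+\gamma)P\le\eta P/2.
\]
The symmetric difference thus has at most $\eta P$ edges, as required.
\end{proof}

\begin{lemma}[Chains]\label{lem:chain}
Fix $G$ and sizes $s,t$. For each $j\ge1$ there is a family $\cC_j$ of sequences $(S_i,T_i)_{0\le i\le j}$ starting at $(\emptyset,\emptyset)$, with
\[
\ln|\cC_j|=O(2^j\mu\ln^2n),
\]
such that truncating a member of $\cC_j$ at index $i\ge1$ gives a member of $\cC_i$. For every pair $(S,T)$ with sizes $s,t$ and slack at most $4^{-j}/100$, some member of $\cC_j$ has these properties: each $(S_i,T_i)$ is a $2^{-i}$-proxy for $(S,T)$, and $(S_j,T_j)$ satisfies the degree bounds of Lemma~\ref{lem:refine}.
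\end{lemma}
\begin{proof}
Take all sequences obtained by applying the rule of Lemma~\ref{lem:refine} with $\eta=1,1/2,\dots,2^{-(j-1)}$ and with arbitrary fingerprints of the permitted sizes. An $n$-element set has at most $(n+1)^f$ subsets of size at most $f$, and the permitted sizes grow geometrically. This gives the bound on $|\cC_j|$. The slack assumption allows Lemma~\ref{lem:refine} to be applied at every step.
\end{proof}

\subsection{Combining fingerprints with sampling}
For a sufficiently large absolute constant $\kappa$, let
\[
K_1=\kappa\,\eps^{-1}\ln(2/\eps)\ln n,\qquad K_2=\kappa\,\eps^{-3/2}\ln n.
\]

\begin{theorem}\label{thm:sparsify}
Let $0<\eps\le1/2$, fix an ordering of $E$, and let $H$ be sampled with deterministic weights $W_e\ge1$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $W_e\le\omega_{K_1}(\rho,D_e)$ for every edge $e$;
\item[(ii)] $W_e\le\omega_{K_2}(\rho,r_e)$ for every edge $e$.
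\end{enumerate}
Then $H$ is an $\eps$-sparsifier with probability at least $1-n^{-4}$.
\end{theorem}
\begin{proof}
Let $K=K_1$ in case (i) and $K=K_2$ in case (ii). If $\rho\le K$, then $H=G$. So assume $\rho>K$, which implies $\eps>1/n$. Set
\[
w=\rho/K,\qquad\delta=(\ln n)/K,\qquad J=\lceil\log_4(1/\eps)\rceil.
\]
Constants in $O(\cdot)$ will not depend on $\kappa$. In both cases $\delta\le\eps/\kappa$, $J\delta=O(\eps/\kappa)$ and $2^J\delta=O(1)$.

Let $X$ be the weighted adjacency matrix of $H$ minus that of $G$, and write $X(S,T)=e_H(S,T)-e(S,T)$. The entries of $X$ are independent and centered. Whenever $W_e\le\max\{1,y\}$, both $|X_e|$ and its variance are at most $y$. In particular, they are always at most $w$.

\paragraph{Pairs far from optimal.}
The $i$th edge at a vertex has $D_e\ge r_e\ge i$, so its variance is at most $\rho^2/(Ki)$. The variances in any row or column therefore sum to $O(\delta\rho^2)$. By Lemma~\ref{lem:bvh}, with probability at least $1-n^{-5}$,
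\begin{equation}\label{eq:spectral}
\|X\|=O(\sqrt\delta\,\rho).
\end{equation}
Then $|X(S,T)|=O(\sqrt\delta P)$ for all pairs. For large $\kappa$, this proves~\eqref{eq:sparsifier} whenever $\gamma>1/400$.

\paragraph{The error along a chain.}
Fix sizes $s,t$ with $\mu\ge1/2$; these cover all remaining pairs. Choose $q_i=O(2^i\mu\ln^2n)$ with $q_i\ge\ln|\cC_i|+10\ln n$. Since $\rho>K$,
\begin{equation}\label{eq:wq}
wq_i=O\Big(\frac{2^iP\ln^2n}{K\rho}\Big)=O(2^i\delta^2P).
\end{equation}
For $1\le i\le J$, consider the members of $\cC_i$ in which $E(S_i,T_i)$ and $E(S_{i-1},T_{i-1})$ differ in at most $6\cdot2^{-i}P$ edges. For such a member, $X(S_i,T_i)-X(S_{i-1},T_{i-1})$ is a signed sum of that many independent entries. By Lemma~\ref{lem:bern} and a union bound, except with probability $2n^{-10}$, all of them satisfy
\begin{equation}\label{eq:increment}
|X(S_i,T_i)-X(S_{i-1},T_{i-1})|=O\big(\sqrt{2^{-i}P\,wq_i}+wq_i\big)=O(\delta P).
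\end{equation}
Assume that~\eqref{eq:spectral} holds, and that~\eqref{eq:increment} holds for all $s,t,i$.

Let $(S,T)$ have slack $\gamma\le1/400$. Choose the largest $j\in\{1,\dots,J\}$ with $\gamma\le4^{-j}/100$, and put $\eta=2^{-j}$. Then
\begin{equation}\label{eq:eta}
\gamma\le\eta^2\le\max\{\eps,400\gamma\}.
\end{equation}
Take the chain for $(S,T)$ from Lemma~\ref{lem:chain}, and call its last term $(S',T')$. Consecutive terms are a $2^{-(i-1)}$-proxy and a $2^{-i}$-proxy for the same pair, so~\eqref{eq:increment} applies to every step. Summing gives
\begin{equation}\label{eq:proxy}
|X(S',T')|=O(J\delta P)=O(\eps P/\kappa).
\end{equation}
It remains to bound $X(S,T)-X(S',T')$.

\paragraph{The remainder in case (ii).}
In terms of indicator vectors, the remainder equals
\[
(\mathbf 1_S-\mathbf 1_{S'})^\top X\mathbf 1_T+\mathbf 1_{S'}^\top X(\mathbf 1_T-\mathbf 1_{T'}).
\]
Its absolute value is at most $3\|X\|\sqrt{\eta st}=O(\sqrt{\eta\delta}P)$. Here $\delta=\eps^{3/2}/\kappa$, so by~\eqref{eq:eta} this is
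\[
O\big(\kappa^{-1/2}(\eps+\gamma)^{1/4}\eps^{3/4}P\big)=O\big(\kappa^{-1/2}(\eps+\gamma)P\big).
\]

\paragraph{The remainder in case (i).}
By symmetry assume $s\ge t$. Call a column \emph{light} if its degree is less than $b/4$. By Lemma~\ref{lem:chain}, $T'$ has no light columns. Let $T^-$ be the set of light columns in $T$, and write $|T^-|=xt$. Then
\[
(1-\gamma-x/4)P\le e(S,T\setminus T^-)\le\sqrt{1-x}\,P\le(1-x/2)P,
\]
so $x\le4\gamma$. By~\eqref{eq:spectral}, $|X(S,T^-)|=O(\sqrt{\gamma\delta}P)=O(\eta\sqrt\delta P)$.

The rest, $X(S,T\setminus T^-)-X(S',T')$, is a signed sum over at most $2\eta P$ edges at non-light columns. Such an edge has $D_e\ge b/4$, so its entry has absolute value and variance at most $w'=\min\{w,4a/K\}$. The signed sum is determined by the chain and by the sets $S\triangle S'$ and $T\triangle T'$. For fixed $s,t,j$ there are thus at most $|\cC_j|(n+1)^{2\eta s}$ such sums. Put $q=q_j+2\eta s\ln(n+1)$. By~\eqref{eq:wq} and $as=P$,
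\[
w'q=O(\delta^2P/\eta+\eta\delta P).
\]
By Lemma~\ref{lem:bern} and a union bound, except with probability $2n^{-10}$, all these sums have absolute value
\[
O\big(\sqrt{\eta P\,w'q}+w'q\big)=O\big((\delta+\eta\sqrt\delta)P\big).
\]
By~\eqref{eq:eta} and $\delta\le\eps/\kappa$, the whole remainder is again $O(\kappa^{-1/2}(\eps+\gamma)P)$.

\medskip
In both cases, adding~\eqref{eq:proxy} gives $|X(S,T)|=O(\kappa^{-1/2}(\eps+\gamma)P)$. For large $\kappa$ this implies~\eqref{eq:sparsifier}. The total failure probability is at most $n^{-5}+4Jn^2\cdot n^{-10}\le n^{-4}$.
\end{proof}

\section{Streaming algorithms}\label{sec:stream}
In this section and the next we assume $1/n\le\eps<1/4$. For smaller $\eps$, the adjacency matrix already meets the claimed bounds. Every algorithm outputs an exact DDS of its sample and aborts if it exceeds the stated memory. Replacing $\eps$ by $\eps/4$ gives the results in the introduction.

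\subsection{Warm-up: Two-pass algorithm}
\begin{theorem}\label{thm:two}
There is a two-pass algorithm for dynamic streams that uses $\tO(n/\eps)$ bits and finds a $(1-4\eps)$-approximate DDS with probability at least $1-n^{-3}$.
\end{theorem}
\begin{proof}
The first pass computes all degrees and $\lambda=\lambda(G)$. The weights $W_e=\omega_{K_1}(\lambda,D_e)$ then split the possible edges into $O(\log n)$ classes, one for each power of two. The second pass samples each class using Lemma~\ref{lem:l0}. By Lemma~\ref{lem:size}, we may take $M=O(K_1n\log n)$ for each class. Since $\lambda\le\rho$, Theorem~\ref{thm:sparsify}(i) and Lemma~\ref{lem:approx} give the approximation guarantee.
\end{proof}

\subsection{Single-pass algorithm}
In a single pass we replace the final degree $D_e$ by $r_e$, the degree at the time $e$ arrives. We also thin the sample as $\lambda$ grows.

\begin{algorithm}[ht]
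\caption{Single-pass algorithm for insertion-only streams}\label{alg:single}
\begin{algorithmic}[1]
\State $H\gets\emptyset$, and $d(v)\gets0$ for all $v\in L\cup R$
\For{each arriving edge $e=(u,v)$}
\State increment $d(u)$ and $d(v)$, and recompute $\lambda$ from the current degrees
\State $r_e\gets\max\{d(u),d(v)\}$
\State draw $x_e$ uniformly from $\{1,\dots,2^{\lceil\log_2n\rceil}\}$
\State add $e$ to $H$, storing $r_e$ and $x_e$ with it
\State remove every $f\in H$ for which $\omega_{K_2}(\lambda,r_f)$ does not divide $x_f$
\EndFor
\State \Return a DDS of $H$, where $f\in H$ has weight $\omega_{K_2}(\lambda,r_f)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:single}
Algorithm~\ref{alg:single} uses $O(n\eps^{-3/2}\log^2n)$ words of $O(\log n)$ bits and finds a $(1-4\eps)$-approximate DDS with probability at least $1-n^{-3}$.
\end{theorem}
\begin{proof}
The value of $\lambda$ never decreases. So the weight of each edge is a power of two that never decreases, and it is at most $n$. At any time, an edge $f$ that has arrived is therefore in $H$ exactly when its current weight divides $x_f$. Thus $H$ is an independent sample of the current graph with weights $\omega_{K_2}(\lambda,r_f)$. These weights depend only on the stream.

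\paragraph{Algorithm memory.}
Lemma~\ref{lem:size}, applied to the current graph, gives $\E|H|=O(K_2n\log n)$. By a Chernoff bound and a union bound over at most $n^2$ times, $|H|=O(K_2n\log n)$ throughout, except with probability $n^{-4}$. Each stored edge and each degree takes $O(1)$ words.

\paragraph{Algorithm approximation.}
At the end $\lambda\le\rho$, so Theorem~\ref{thm:sparsify}(ii) and Lemma~\ref{lem:approx} apply.
\end{proof}

\subsection{Single pass with deletions}
The next algorithm is the uniform sampling of~\cite{EHW16}, run at a lower rate. It also improves on Algorithm~\ref{alg:single} in insertion-only streams when $\eps\ll n^{-1/2}$.

\begin{theorem}\label{thm:dynamic}
There is a single-pass algorithm for dynamic streams that uses $\tO(n^{3/2}/\sqrt\eps)$ bits and finds a $(1-4\eps)$-approximate DDS with probability at least $1-n^{-3}$.
\end{theorem}
\begin{proof}
Give every edge the weight $W=\omega_{K_1}(m/n,n)$. Since $m/n\le\rho$ and $D_e\le n$, Theorem~\ref{thm:sparsify}(i) and Lemma~\ref{lem:approx} apply. The expected sample size is
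\[
m/W\le\min\{m,\,2K_1n^3/m\}\le\sqrt{2K_1n^3}.
\]
This bound does not depend on $m$, so Lemma~\ref{lem:l0} draws the sample within the claimed space.
\end{proof}

\section{MPC and query algorithms}\label{sec:other}
\begin{theorem}\label{thm:other}
A $(1-4\eps)$-approximate DDS can be found with probability at least $1-n^{-3}$:
\begin{enumerate}
\item in $O(1)$ MPC rounds, with $\tO(n/\eps)$ memory per machine and $\tO(m+n/\eps)$ total memory;
\item with $\tO(n/\eps)$ incidence-list queries and polynomial running time.
\end{enumerate}
\end{theorem}
\begin{proof}
Both algorithms draw the sample of Theorem~\ref{thm:two}. In MPC, sorting and aggregation~\cite{GSZ11} compute the degrees and $\lambda$, and label every edge with $D_e$ and $\lambda$, in $O(1)$ rounds. Machines sample locally and send the result to one machine.

In the query model, first query all $2n$ degrees. Assign each edge to its endpoint of larger degree, with ties going to the row. For each vertex $v$, query each position of its list independently with probability $1/\omega_{K_1}(\lambda,d(v))$, and keep the edges assigned to $v$. In both models, Lemma~\ref{lem:size} and a Chernoff bound give the stated cost.
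\end{proof}

\section{Lower bounds}\label{sec:lower}
All three lower bounds are reductions from one communication game.

\subsection{A sign-recovery game}
Let $N,h,\ell$ be powers of two with $10^4\le h\le N$ and $2\le\ell\le N$. Partition the set of \emph{positions} $[N]\times[N]$ into a grid of $h\times\ell$ \emph{cells}. Let $\Pi$ be a union of cells, and let $p\in(0,1]$.

Alice receives uniform signs $\xi\in\{\pm1\}^\Pi$ and sends Bob one message $M$. They may use public coins. Independently, a set $Q$ contains each position of $\Pi$ with probability $p$. Bob receives a cell $B=U\times Y\subseteq\Pi$, independent uniform signs $y\in\{\pm1\}^Y$, and the side information
\[
I_B=\big(Q\setminus B,\ \xi|_{\Pi\setminus(Q\cup B)}\big).
\]
For $u\in U$ let $Z_u=\sum_{c\in Y}\xi_{uc}y_c$. Write
\[
Z(U')=\sum_{u\in U'}Z_u,\qquad U^+=\{u\in U:Z_u>0\},\qquad\Sigma=\sum_{u\in U}|Z_u|.
\]
Bob \emph{wins} if he outputs $U'\subseteq U$ with $Z(U')\ge Z(U^+)-h\sqrt\ell/50$.

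\begin{lemma}\label{lem:game}
If Bob wins with probability at least $0.6$ for every cell $B\subseteq\Pi$, then the message has $\Omega(p|\Pi|)$ bits.
\end{lemma}
\begin{proof}
All entropies and conditional expectations below are also conditioned on the public coins.

Fix a cell $B$. The $Z_u$ are independent sums of $\ell$ uniform signs. From $\E Z_u^2=\ell$ and $\E Z_u^4\le3\ell^2$, H\"older's inequality gives $\E|Z_u|\ge\sqrt{\ell/3}$. Hence $\E\Sigma\ge h\sqrt\ell/2$ and $\operatorname{Var}\Sigma\le h\ell$.

Let $\sigma_u=1$ for $u\in U'$ and $\sigma_u=-1$ otherwise. Then $\sum_u\sigma_uZ_u=\Sigma-2(Z(U^+)-Z(U'))$. This is at least $\Sigma-h\sqrt\ell/25$ if Bob wins, and at least $-\Sigma$ always. Also $\E[\Sigma\mathbf 1_{\mathrm{lose}}]\le0.4\,\E\Sigma+\sqrt{h\ell}$. Therefore
\[
\E\sum_u\sigma_uZ_u\ge0.2\,\E\Sigma-2\sqrt{h\ell}-h\sqrt\ell/25\ge h\sqrt\ell/25.
\]
For $i\in B$ let $\nu_i=\E[\xi_i\mid M,I_B]$. Bob's output is determined by $M$, $I_B$, $y$ and the coins, and $y$ is independent of all the other inputs. By Cauchy--Schwarz,
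\[
\E\sum_u\sigma_uZ_u=\sum_u\E\Big[\sigma_u\sum_c\nu_{uc}y_c\Big]\le\sum_u\Big(\sum_c\E\nu_{uc}^2\Big)^{1/2}\le\Big(h\sum_{i\in B}\E\nu_i^2\Big)^{1/2}.
\]
So $\sum_{i\in B}\E\nu_i^2\ge|B|/625$. A sign with mean $\nu$ has at most $1-\nu^2/2$ bits of entropy, and thus
\begin{equation}\label{eq:entropy}
\sum_{i\in B}\Ent(\xi_i\mid M,I_B)\le(1-1/1250)|B|.
\end{equation}

Now let $I=(Q,\xi|_{\Pi\setminus Q})$, so that $\Ent(\xi|_Q\mid I)=p|\Pi|$. The variable $I$ determines every $I_B$. For $i\in B$, the event $i\in Q$ is independent of $(\xi,M,I_B)$. Subadditivity of entropy and~\eqref{eq:entropy} give
\[
\Ent(\xi|_Q\mid M,I)\le p\sum_{i\in\Pi}\Ent(\xi_i\mid M,I,\,i\in Q)\le p\sum_B\sum_{i\in B}\Ent(\xi_i\mid M,I_B)\le(1-1/1250)\,p|\Pi|.
\]
Hence $\Ent(M)\ge p|\Pi|/1250$.
\end{proof}

\paragraph{From streams to protocols.}
Use $N$ rows and $2N$ columns $(c,\pm1)$, for $c\in[N]$. Alice feeds the edge $(u,(c,\xi_{uc}))$ to the streaming algorithm for each $(u,c)\in\Pi$, and sends its memory state. Bob deletes the edges at positions outside $Q\cup B$, which he knows from $I_B$. When $p=1$, there are no deletions. He then inserts a gadget on the rows $U$, the \emph{selected} columns $\{(c,y_c):c\in Y\}$, and some new vertices. A row $u\in U$ has exactly $(\ell+Z_u)/2$ selected neighbors.

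\subsection{Directed graphs}
Let $s$ be an integer and put $\phi=h/s$. Let $T_0$ consist of the selected columns and $3\ell$ new columns, and let $S_0$ consist of $s$ new rows. Bob inserts all edges of $S_0\times T_0$, and joins every row of $U$ to the same $3\ell/2$ new columns. Thus $|T_0|=4\ell$, and $d(u,T_0)=2\ell+Z_u/2$ for $u\in U$.

\begin{lemma}\label{lem:gadget}
Suppose $\ell\le s$ and $2\sqrt\eps\le\phi\le1/(400\sqrt\ell)$. Suppose also that each row and each column of $[N]\times[N]$ contains at most $k\le\sqrt{s\ell}/32$ positions of $Q$. If $(S,T)$ is a $(1-\eps)$-approximate DDS of the final graph, then $U'=S\cap U$ wins the game.
\end{lemma}
\begin{proof}
The pair $(S_0,T_0)$ has density $\rho_0=2\sqrt{s\ell}$. The other edges split into two graphs. Those at positions in $Q\setminus B$ have maximum degree at most $k$, and hence maximum density at most $k$. The rest join $U$ to at most $4\ell$ columns. Together they contribute at most $k+2\sqrt{h\ell}\le0.07\rho_0$ to the density of any pair.

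\paragraph{Forcing the gadget.}
Any pair $(S,T)$ of density at least $0.99\rho_0$ therefore satisfies
\[
\frac{|S\cap S_0|}{\sqrt{|S||S_0|}}\cdot\frac{|T\cap T_0|}{\sqrt{|T||T_0|}}\ge0.9.
\]
Both factors are at most one. So $|S|/|S_0|$ and $|T|/|T_0|$ lie in $[0.81,1/0.81]$, and
\begin{equation}\label{eq:thresholds}
\frac{e(S,T)}{2|T|}\ge0.4s,\qquad\frac{e(S,T)}{2|S|}\ge1.6\ell.
\end{equation}
Since $\sqrt{1\pm x}\le1\pm x/2$, the density does not decrease if we remove columns with at most $e(S,T)/(2|T|)$ neighbors in $S$, or if we add columns with at least that many. The analogous statement holds for rows.

Start from the approximate DDS and make the following changes in order. Each preserves or increases the density, so~\eqref{eq:thresholds} remains valid.
\begin{enumerate}
\item Remove the columns outside $T_0$. Their degrees are at most $k+h<0.4s$.
\item Remove the rows outside $S_0\cup U$. Each has at most $\ell$ neighbors in $T_0$.
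\item Add the missing rows of $S_0$. Each is adjacent to all of $T$.
\item Add the missing columns of $T_0$. Each has at least $s\ge|S|/2$ neighbors in $S$.
\end{enumerate}
We end at $(S_0\cup U',T_0)$.

\paragraph{Reading off the signs.}
For $V\subseteq U$, put $x=|V|/s\le\phi$ and $\zeta(V)=Z(V)/(8s\ell)$, so that $|\zeta(V)|\le\phi/8$. The density of $(S_0\cup V,T_0)$ is $\rho_0f(V)$, where
\[
f(V)=\frac{1+x/2+\zeta(V)}{\sqrt{1+x}}.
\]
We have $1\le(1+x/2)/\sqrt{1+x}\le1+x^2/8$ and $1-1/\sqrt{1+x}\le x/2$. It follows that $|f(V)-1-\zeta(V)|\le\phi^2/4$.

The approximation guarantee gives $f(U')\ge(1-\eps)f(U^+)\ge f(U^+)-2\eps$. Hence $\zeta(U^+)-\zeta(U')\le\phi^2/2+2\eps\le\phi^2$, and
\[
Z(U^+)-Z(U')\le8s\ell\phi^2=8h\ell\phi\le h\sqrt\ell/50.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
Let $0<\eps\le\eps_0$. A single-pass algorithm that finds a $(1-\eps)$-approximate DDS with probability at least $2/3$ needs $\Omega(\min\{n/\eps^{3/2},n^{3/2}/\eps^{1/2},n^2\})$ bits in insertion-only streams, and $\Omega(\min\{n^{3/2}/\eps^{1/2},n^2\})$ bits in dynamic streams.
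\end{theorem}
\begin{proof}
By monotonicity in $\eps$, we may assume $\eps\ge1/n$. Choose powers of two $N\in(n/16,n/8]$ and $\phi\in[2\sqrt\eps,4\sqrt\eps)$. Let $\ell=2^{-18}\phi^{-2}=\Theta(1/\eps)$, so that $\phi\le1/(400\sqrt\ell)$ and $\ell\le2^{-16}N$. Set
\[
s=\begin{cases}\min\{N,\,2^{-12}\ell\phi^{-2}\}&\text{for insertion-only streams,}\\N&\text{for dynamic streams.}\end{cases}
\]
Let $h=\phi s$, and let $k$ be the power of two in $(\sqrt{s\ell}/64,\sqrt{s\ell}/32]$. For small $\eps_0$ we have $\ell\ge2$ and $s\ge2^{12}\ell$. It follows that $h\ge2^{-6}/\phi\ge10^4$ and $\ell\le k\le N$. The construction uses at most $7N\le n$ rows and columns. We take them to be distinct vertices, with arcs directed from rows to columns.

\paragraph{Insertion-only streams.}
The choice of $s$ gives $h=\phi s\le\sqrt{s\ell}/64<k$. Let $\Pi$ be the union of the $N/k$ diagonal $k\times k$ blocks, and let $p=1$. Each block is a union of cells. By Lemma~\ref{lem:gadget}, Bob wins whenever the algorithm succeeds. Lemma~\ref{lem:game} then gives the bound
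\[
\Omega(Nk)=\Omega(n\sqrt{s\ell})=\Omega\big(n\min\{\sqrt{n/\eps},\,\eps^{-3/2}\}\big).
\]

\paragraph{Dynamic streams.}
Let $\Pi=[N]\times[N]$ and $p=k/(2N)$. Here $k=\Omega(\sqrt n)$. By a Chernoff bound, the condition on $Q$ in Lemma~\ref{lem:gadget} fails with probability at most $2N\exp(-k/6)\le0.05$. So Bob wins with probability at least $0.6$, and Lemma~\ref{lem:game} gives $\Omega(pN^2)=\Omega(n^{3/2}/\sqrt\eps)$.
\end{proof}

\subsection{Undirected graphs}
In an undirected graph, the density of a vertex set is its number of induced edges divided by its size. Adding vertices at the threshold leaves this ratio unchanged. The tested set $U$ can therefore be a constant fraction of the gadget.

\begin{theorem}\label{thm:undirected}
Let $0<\eps\le\eps_0$. A single-pass insertion-only algorithm that finds a $(1-\eps)$-approximate undirected densest subgraph with probability at least $2/3$ needs $\Omega(\min\{n/\eps^2,n^2\})$ bits.
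\end{theorem}
\begin{proof}
Let $N$ be the power of two in $(n/512,n/256]$. For a small constant $c_0>0$, let $h=\ell$ be the largest power of two that is at most $\min\{N,c_0/\eps^2\}$. For small $\eps_0$ we have $\ell\ge10^4$. Let $\Pi$ be the union of the diagonal cells and let $p=1$. Alice's graph then has maximum degree at most $\ell$.

Put $z=100\ell$. Bob inserts a clique $T_0$ of size $\tau=2z+1$, consisting of the selected columns and new vertices. He joins each $u\in U$ to $z-\ell/2$ of the new vertices. The graph has at most $n$ vertices, the clique has density $z$, and each $u\in U$ has $z+Z_u/2$ neighbors in $T_0$.

An approximate solution $S$ has density at least $0.99z$. Vertices outside $T_0\cup U$ have degree at most $\ell$, so removing them does not decrease the density. The remaining set has at least $1.98z$ vertices, of which at least $1.97z$ lie in $T_0$. Its density is at most $(\tau+\ell-1)/2\le1.01z$. So adding the rest of $T_0$ does not decrease the density either.

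We arrive at $T_0\cup U'$ with $U'=S\cap U$, whose density is
\[
z+\frac{Z(U')}{2(\tau+|U'|)}.
\]
Compare this with the density of $T_0\cup U^+$. Since $|U|/\tau\le1/200$, we obtain
\[
Z(U^+)-Z(U')\le\Sigma/100+O(\eps\ell^2).
\]
We have $\E\Sigma\le\ell^{3/2}$ and $\operatorname{Var}\Sigma\le\ell^2$. By Chebyshev's inequality, $\Sigma\le1.1\ell^{3/2}$ with probability at least $0.99$. Also $\eps\ell^2\le\sqrt{c_0}\,\ell^{3/2}$. For small $c_0$, Bob thus wins with probability at least $2/3-0.01$. Lemma~\ref{lem:game} gives the bound $\Omega(N\ell)$.
\end{proof}

\end{document}
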